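\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tY}{\tilde Y}

\begin{document}

\title{Optimal Heavy-Tailed Regression in Polynomial Time\\ under Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prediction in the linear model when the covariates have an arbitrary distribution and the response has only a bounded conditional moment of order $\alpha\in(1,2]$. The best known high-probability guarantee for this problem carries an extra logarithmic factor and is attained by a procedure with no known efficient implementation. We remove both limitations. Our estimator is a clipped weighted least-squares fit whose weights solve a semidefinite program. It runs in polynomial time, uses neither the order nor the size of the moment, and attains the minimax squared error, of order $\{(d+\log(1/\delta)+n_0)/n\}^{2(\alpha-1)/\alpha}$, when $n_0$ responses are adversarially altered. Under a known second-moment bound, one estimator works at all confidence levels and satisfies an oracle inequality with leading constant one against bounded linear predictors. The results extend to Hilbert spaces. The main tool is a local entropy bound for clipped linear functions that does not depend on the sample size.
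\end{abstract}

\noindent\textbf{Keywords:} distribution-free regression; heavy tails; semidefinite programming; oracle inequality; contamination; kernel regression.

\noindent\textbf{JEL classification:} C13, C14, C61.

\section{Introduction}

Least squares is unreliable at high confidence levels when the errors are heavy tailed. A large literature repairs this defect with efficient algorithms, at the price of conditions on the covariates, typically an equivalence between the second and fourth moments of their linear combinations \cite{HS,CHKRT,Dep,ORT,PJL}. Such conditions fail, or hold only with dimension-dependent constants, for dummy variables, histograms and other localized bases.

Much less is known when the covariates are unrestricted. If $\E[Y^2\mid X]\le m^2$, the rate $m^2d/n$ is attainable in expectation \cite{FW,GKKW,MVZ}. With probability $1-\delta$, Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} obtain $m^2\{d\log(n/d)+\log(1/\delta)\}/n$ by a computationally inefficient procedure. Tajdini, Lee, Scarlett and Jamieson \cite{TLSJ} use that procedure in the model
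\begin{equation}\label{eq:model}
\E[Y\mid X]=\ip{\beta_0}{X},\qquad \E[|Y|^\alpha\mid X]\le\nu,\qquad 1<\alpha\le2 ,
\end{equation}
and obtain the squared prediction error $\nu^{2/\alpha}[\{d\log(n/d)+\log(1/\delta)\}/n]^{2(\alpha-1)/\alpha}$. Their Table~1 records this case as inefficient and leaves its optimality open.

We settle both questions for model \eqref{eq:model}. The method separates the treatment of the tails from the fit. We first look for weights $w_i\in[0,1]$, most of them close to one, such that
\begin{equation}\label{eq:intro}
\sum_{i=1}^n w_i^2Y_i^2X_iX_i'\ \preceq\ \kappa\sum_{i=1}^n w_iX_iX_i'
\end{equation}
with a small $\kappa$. We then run weighted least squares and clip the predictions. Constraint \eqref{eq:intro} is convex in $w$. It compares two sample matrices with each other, so neither has to be close to a population counterpart, and no such counterpart has to exist.

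The first contribution is an oracle inequality. Under a second-moment bound, the estimator predicts as well as any linear function bounded by $B$ on the support of $X$, up to a remainder of order $(m+B)^2\{d+\log(1/\delta)+n_0\}/n$. Here $n_0$ counts adversarially altered responses, and the estimator uses none of $B$, $\delta$ and $n_0$. Audibert and Catoni \cite{AC} obtain a rate without the logarithm when a uniformly bounded convex class is given in advance, using a randomized estimator for which we know no polynomial-time implementation. The efficient method of \cite{HZC} requires bounded responses and covariates and loses a logarithmic factor.

The second contribution concerns model \eqref{eq:model}. A version of the estimator that uses neither $\alpha$ nor $\nu$ attains the bound of \cite{TLSJ} without the logarithm, in polynomial time, and under contamination. A lower bound shows that the resulting rate is minimax. To our knowledge, no polynomial-time estimator with this rate was known even for $\alpha=2$ and $n_0=0$.

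The third contribution is the entropy bound behind these results. Among the vectors obtained by clipping linear functions at $n$ points of $\R^p$, those with squared norm at most $k$ have entropy of order $p\log\{ek/(p\theta)\}$ at scale $\theta\sqrt k$, whatever $n$ and the points are. The proof runs the barrier method of Batson, Spielman and Srivastava \cite{BSS}, in the randomized form of \cite{LS,CD}, while deleting the clipped rows that it meets. Counting the possible runs is in the spirit of the set-pair and container arguments of \cite{Bol,KW}.

Several other ingredients have antecedents. Reweighting under a spectral constraint comes from algorithmic robust statistics \cite{DKKLMS,DKP}, and Chen, Koehler, Moitra and Yau \cite{CKMY} use it for arbitrary covariates when responses are corrupted at random locations. Passing from vectors to matrices by Gaussian averaging is used in robust mean estimation \cite{DL}. Reducing weak moments to two moments by truncation is standard and underlies \cite{TLSJ}.

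Section~\ref{sec:framework} defines the estimators and shows how to compute them. Section~\ref{sec:finite} gives the oracle inequality, and Section~\ref{sec:weak} treats model \eqref{eq:model}. Notation, supporting results and all proofs are in the Supplementary Material (SM).

\section{Reweighting framework}\label{sec:framework}

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in\HH\times\R$, where $\HH$ is a separable Hilbert space. Write $f(x):=\E[Y\mid X=x]$. For a possibly data-dependent function $g$, write $\|g\|_{L^2}^2:=\int g^2\,dP_X$. Clipping at level $a\ge0$ is $T_a(z):=\max\{-a,\min\{z,a\}\}$. The letter $C$ denotes an absolute constant whose value may change between occurrences.

\subsection{Design and contamination}

The estimators involve a ridge parameter $\lambda\ge0$, and the bounds involve a dimension $D$.

\begin{assumption}[Design]\label{ass:design}
One of the following holds:
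\begin{enumerate}[label=(\roman*)]
\item $\HH=\R^d$ and $\lambda=0$, in which case $D:=d$;
\item $\E\|X\|^2<\infty$ and $\lambda>0$, in which case $D:=\tr\{\Sigma(\Sigma+\lambda I)^{-1}\}$ with $\Sigma:=\E[X\otimes X]$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Contamination]\label{ass:cont}
We observe $(X_i,\tY_i)$, $i\le n$, where $\tY_i\ne Y_i$ for at most $n_0$ indices.
\end{assumption}

Case (i) of Assumption~\ref{ass:design} places no restriction on the law of $X$. In Assumption~\ref{ass:cont}, the altered indices and values may depend on the whole sample.

\subsection{Weights and estimators}

For $w\in[0,1]^n$ and $v\in\HH$, put
\[
\df(w):=\sum_{i}(1-w_i),\qquad G_w(v):=\sum_i w_i\ip{v}{X_i}^2+n\lambda\|v\|^2 .
\]
Let $\kappa(w)$ be the smallest $\kappa\ge0$ such that
\begin{equation}\label{eq:kappa}
\sum_i w_i^2\tY_i^2\ip{v}{X_i}^2\le\kappa\,G_w(v)\qquad\text{for all }v\in\HH .
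\end{equation}
Thus $\df(w)$ is the total weight removed, and $\kappa(w)\le\max_i\tY_i^2$ measures the worst directional second moment that remains. Given $w$, let $\hat\beta$ be any minimizer of
\begin{equation}\label{eq:wls}
\mathcal L(\beta):=\sum_i w_i(\tY_i-\ip{\beta}{X_i})^2+n\lambda\|\beta\|^2 .
\end{equation}

\begin{definition}[Reweighted estimators]\label{def:est}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \emph{Known scale $m>0$.} Take $w$ with $\kappa(w)\le104m^2$ whose $\df(w)$ is within one of the minimum under this constraint. Set $\hat f_m:=T_m(\ip{\hat\beta}{\cdot})$.
\item \emph{Integer budget $s\ge1$.} Take $w$ with $\df(w)\le s$ and $\kappa(w)\le2\inf\{\kappa(w'):\df(w')\le s-1\}$. Let $\hat L$ be the $(2s+1)$th largest of the values $|\ip{\hat\beta}{X_i}|$, with $\hat L:=0$ if $2s\ge n$. Set $\hat f^{(s)}:=T_{\hat L}(\ip{\hat\beta}{\cdot})$.
\end{enumerate}
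\end{definition}

\begin{proposition}[Computation]\label{prop:comp}
Given rational $\tY_i$, $\lambda$, $m$ and Gram matrix $(\ip{X_i}{X_j})_{i,j}$, the weights and the coefficients of both estimators can be computed in time polynomial in the input length.
\end{proposition}

The running time involves neither the confidence level nor a condition number.

\begin{example}[Dummy regressors]\label{ex:dummy}
Let $X$ be uniform on the standard basis $e_1,\dots,e_d$. Then $\E\ip{e_1}{X}^4/(\E\ip{e_1}{X}^2)^2=d$, so moment equivalence holds only with a constant of order $d$. Constraint \eqref{eq:kappa} reads $\sum w_i^2\tY_i^2\le\kappa\sum w_i$ within each cell. If $n/d<\log(1/\delta)$, no single cell mean can be estimated accurately with confidence $1-\delta$. The cells share one budget, however, and only a few of them can be badly affected at once.
\end{example}

\section{Finite-sample properties of reweighted estimators}\label{sec:finite}

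This section allows $f$ to be nonlinear and imposes two moments.

\begin{assumption}[Second moment]\label{ass:two}
$\E[Y^2\mid X]\le m^2$ almost surely.
\end{assumption}

\subsection{Existence and effect of the weights}

Since $X$ may have no moments, we measure directions by
\[
\rho(v):=\E\min\{\ip{v}{X}^2,1\}+\lambda\|v\|^2 .
\]

\begin{proposition}[Properties of the weights]\label{prop:weights}
There is an absolute constant $C_0\ge1$ with the following property. Let Assumptions~\ref{ass:design} and~\ref{ass:two} hold, and let $t\ge1$. On an event of probability at least $1-e^{-t}$ determined by $(X_i,Y_i)_{i\le n}$, the following statements hold for all $n_0$, all responses satisfying Assumption~\ref{ass:cont}, and all $s\ge C_0(D+t+n_0)$.
\begin{enumerate}[label=(\roman*)]
\item If $\df(w)\le s$, then $n\rho(v)\le2G_w(v)+3s$ for all $v$.
\item Some $w$ satisfies $\df(w)\le s$ and $\kappa(w)\le104m^2$.
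\item If $\df(w)\le s$ and $\kappa(w)\le208m^2$, then for all $v$,
\[
\Big|\sum_iw_i\{\tY_i-f(X_i)\}\ip{v}{X_i}\Big|\le Cm\sqrt{s\,G_w(v)} .
\]
\end{enumerate}
\end{proposition}

Part (i) takes the place of the usual lower bound on the sample covariance matrix. Part (ii) says that the program has a good solution. Part (iii) says that any good solution makes the weighted score as small as under Gaussian errors.

\subsection{Oracle inequality}

\begin{theorem}[Oracle inequality]\label{thm:oracle}
Let Assumptions~\ref{ass:design}--\ref{ass:two} hold. Fix $\beta\in\HH$, $B\ge3m$ and $t\ge1$, and put $b:=\ip{\beta}{\cdot}$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:oracle}
\|\hat f_m-f\|_{L^2}^2\le\|b-f\|_{L^2}^2+\lambda\|\beta\|^2+CB^2\,\frac{D+t+n_0}{n}+\frac2n\sum_ib(X_i)^2\one\{|b(X_i)|>B\}.
\end{equation}
\end{theorem}

The last term vanishes for bounded predictors. Write $R(g):=\E(Y-g(X))^2=R(f)+\|g-f\|_{L^2}^2$.

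\begin{corollary}[Bounded predictors]\label{cor:bounded}
Let Assumptions~\ref{ass:design}(i), \ref{ass:cont} and~\ref{ass:two} hold. Let $\mathcal F_B$ be the set of linear functions $b$ with $|b(X)|\le B$ almost surely. For all $B\ge0$ and $t\ge1$, with probability at least $1-e^{-t}$,
\[
R(\hat f_m)-\min_{b\in\mathcal F_B}R(b)\le C(m+B)^2\,\frac{d+t+n_0}{n}.
\]
If $f$ is linear, then $\|\hat f_m-f\|_{L^2}^2\le Cm^2(d+t+n_0)/n$ with the same probability.
\end{corollary}

The class $\mathcal F_B$ depends on the unknown support of $X$, and the estimator does not need to know it.

\begin{remark}[Scope]
The inefficient estimator of \cite{MVZ} competes with all linear functions, including unbounded ones in a misspecified model. For such functions the last term of \eqref{eq:oracle} may be large. We do not settle the computational question in that generality.
\end{remark}

\begin{example}[Kernel regression]
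Let $X$ be the feature map of a kernel, let $f=\ip{\beta_0}{\cdot}$, and let the $j$th eigenvalue of $\Sigma$ be $O(j^{-a})$ with $a>1$. Then $D=O(\lambda^{-1/a})$. Taking $\lambda=n^{-a/(a+1)}$, $\beta=\beta_0$ and $B=3m$ in \eqref{eq:oracle} gives an error of order $n^{-a/(a+1)}+(t+n_0)/n$, with constants depending on $m$, $\|\beta_0\|$ and the eigenvalue bound. The first term is the minimax rate of \cite{CDV}. For ordinary ridge regression, \cite{MMMG} obtains that rate with at least three noise moments and a term polynomial in $e^{t}$.
\end{example}

\section{Reweighted estimators for regression without a variance}\label{sec:weak}

We now turn to model \eqref{eq:model}, in which $\alpha$ and $\nu$ are unknown.

\subsection{Adaptation to the moment}

Responses above a suitable level are rare, so the analysis can count them as contamination. That level depends on $\alpha$ and $\nu$, but it appears only in the proof.

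\begin{theorem}[Adaptive prediction]\label{thm:weak}
There is an absolute constant $C_1$ with the following property. Let \eqref{eq:model} and Assumptions~\ref{ass:design} and~\ref{ass:cont} hold. If $t\ge1$ and $s\ge C_1(D+t+n_0)$, then with probability at least $1-e^{-t}$,
\[
\|\hat f^{(s)}-f\|_{L^2}^2\le C\,\nu^{2/\alpha}\Big(\frac sn\Big)^{2(\alpha-1)/\alpha}+C\lambda\|\beta_0\|^2 .
\]
\end{theorem}

In $\R^d$, the choice $t=\log(1/\delta)$ and $s=\lceil C_1(d+t+n_0)\rceil$ gives the rate stated in the abstract, for every law of $X$ and every $n$. The constants do not depend on $\alpha$.

\subsection{Minimax optimality}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $\alpha\in(1,2]$, $\nu>0$, $0<\delta\le1/4$ and $k:=d+\log(1/\delta)+n_0\le n$. For every estimator $\hat g$, there are a law on $\R^d\times\R$ satisfying \eqref{eq:model} and a contamination satisfying Assumption~\ref{ass:cont} such that, with probability at least $\delta$,
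\[
\|\hat g-f\|_{L^2}^2\ge\tfrac1{48}\,\nu^{2/\alpha}(k/n)^{2(\alpha-1)/\alpha}.
\]
\end{proposition}

The proof is a routine argument in the design of Example~\ref{ex:dummy}. Together with Proposition~\ref{prop:comp} and Theorem~\ref{thm:weak}, it determines the minimax rate in model \eqref{eq:model} and shows that this rate is attained in polynomial time.

\section*{Supplementary Material}
\appendix

Section~\ref{sm:notation} fixes notation and states the standard tools that we use. Section~\ref{sm:support} states two supporting results. Section~\ref{sm:proofs} proves the results of the main text, and Section~\ref{sm:proofs2} proves the supporting results.

\section{Notation}\label{sm:notation}

Put $T:=T_1$ and $q(z):=T(z)^2=\min\{z^2,1\}$. The population and sample means of a function $h$ of $(X,Y)$ are $Ph$ and $P_nh$. The variables $g_i$ are independent standard normals, independent of the data. For functions $h_v$ indexed by a set $\mathcal V\subseteq\HH$ containing $0$, put
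\[
W(h):=\E\sup_{v\in\mathcal V}\sum_ig_ih_v(X_i,Y_i).
\]
All our families are continuous in $v$, so their suprema are measurable. We use the following facts; see \cite{LT,BLM}.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Symmetrization and Sudakov--Fernique comparison.} If $h_0=0$ and, pointwise, $|h_v-h_u|\le L(|h^1_v-h^1_u|+|h^2_v-h^2_u|)$, then
\[
\E\sup_{\mathcal V}n|(P_n-P)h_v|\le CL\{W(h^1)+W(h^2)\}.
\]
\item \emph{Dudley's bound.} Let $U\subset\R^n$ contain $0$ and lie in the centered ball of radius $R$, and let $N(\epsilon)$ be its packing number at scale $\epsilon$. Then $\E\sup_{u\in U}\sum_ig_iu_i\le C\int_0^R\sqrt{\log N(\epsilon)}\,d\epsilon$.
\item \emph{Talagrand's inequality} \cite{Bou}. Let $|h_v|\le1$, $nPh_v^2\le k$ and $Z:=\sup_{\mathcal V}n|(P_n-P)h_v|$. Then $Z\le2\E Z+C(\sqrt{ku}+u)$ with probability at least $1-e^{-u}$.
\item \emph{Sauer's lemma.} If $k\ge p$, linear functions on $\R^p$ induce at most $(ek/p)^p$ patterns of strict signs on any set of at most $k$ points.
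\end{enumerate}
When we intersect at most three events, we apply the corresponding results with $t+\log3\le3t$ in place of $t$. This affects only the constants.

\section{Supporting results}\label{sm:support}

\begin{proposition}[Local entropy of clipped linear functions]\label{prop:entropy}
Let $z_1,\dots,z_n\in\R^p$, and let $k\ge p\ge1$ be an integer. Put
\[
u(v):=(T\ip{v}{z_i})_{i\le n},\qquad U:=\{u(v):v\in\R^p,\ \|u(v)\|^2\le k\}.
\]
For $\theta\in(0,1]$, a subset of $U$ whose pairwise distances exceed $\theta\sqrt k$ has at most $\{5k/(p\theta)\}^{6p}$ elements. Consequently,
\begin{equation}\label{eq:width}
\E\sup_{u\in U}\sum_ig_iu_i\le C\sqrt{pk\log(ek/p)} .
\end{equation}
\end{proposition}

\begin{proposition}[Uniform deviations]\label{prop:uniform}
Let Assumption~\ref{ass:design} hold. Let $\eta=\eta(X,Y)$ satisfy $\E[\eta^2\mid X]\le1$. Let $\phi:[-1,1]\times\HH\to\R$ be measurable and $1$-Lipschitz in its first argument, with $\phi(0,\cdot)=0$. For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$, depending only on $\varepsilon$, such that for $t\ge1$, with probability at least $1-e^{-t}$,
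\[
n\big|(P_n-P)\,\phi\big(T(\eta\ip{v}{X}),X\big)\big|\le\varepsilon n\rho(v)+C_\varepsilon(D+t)\qquad\text{for all }v\in\HH .
\]
\end{proposition}

We will repeatedly use the following consequence of the conditional Jensen inequality:
\begin{equation}\label{eq:jensen}
Pq(\eta\ip{v}{X})\le Pq(\ip{v}{X})\le\rho(v).
\end{equation}

\section{Proofs}\label{sm:proofs}

\subsection{Proofs of the results in Section~\ref{sec:framework}}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Let $K$ be the Gram matrix. Projecting $v$ onto the span of the $X_i$ shows that $\kappa(w)\le\kappa$ is equivalent to
\begin{equation}\label{eq:sdp}
K\operatorname{diag}(\kappa w_i-w_i^2\tY_i^2)K+\kappa n\lambda K\succeq0 .
\end{equation}
With auxiliary variables bounding $w_i^2$ from above, this is a semidefinite constraint.

Fix a rational $\kappa>0$. The set $F_\kappa$ of $w\in[0,1]^n$ satisfying \eqref{eq:sdp} is convex and contains the cube $[0,\min\{1,\kappa/\max_i\tY_i^2\}]^n$. It has an exact polynomial-time separation oracle. Indeed, if \eqref{eq:sdp} fails, Gaussian elimination gives a rational vector at which the quadratic form is negative. That form is concave in $w$, so its gradient gives a separating hyperplane. The ellipsoid method \cite{GLS} therefore returns, in polynomial time, a point of $F_\kappa$ that minimizes $\df$ up to an additive error of one. This computes the weights in Definition~\ref{def:est}(i).

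For Definition~\ref{def:est}(ii), let $I:=\{i:\tY_iX_i\ne0\}$. If $|I|\le s$, the weights $w_i=\one\{i\notin I\}$ have $\kappa(w)=0$. Otherwise, every $w$ with $\df(w)\le s$ has $w_i\ge1/(s+1)$ for some $i\in I$. Taking $v=X_i$ in \eqref{eq:kappa} gives
\[
\kappa(w)\ge\kappa_0:=\min_{i\in I}\frac{\tY_i^2K_{ii}^2}{(s+1)^2(\sum_jK_{ij}^2+n\lambda K_{ii})}>0 .
\]
Run the solver for $\kappa=\kappa_0,2\kappa_0,4\kappa_0,\dots$ until it returns a point with $\df(w)\le s$. This happens at the latest when $\kappa\ge\max_i\tY_i^2$, hence after polynomially many steps. A failure at $\kappa/2$ means that no point of $F_{\kappa/2}$ has $\df\le s-1$. The output thus has the required properties.

Finally, a minimizer of \eqref{eq:wls} in the span of the $X_i$ is obtained from a linear system in $K$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:finite}}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
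By scaling, take $m=1$, so that $|f|\le1$. Put $k_0:=D+t$, $\xi:=Y-f(X)$ and $\bar Y:=\max\{1,|Y|\}$. We first show that, with probability at least $1-e^{-t}$, for all $v$,
\begin{align}
n\rho(v)&\le2\Big\{\sum_{i:|Y_i|\le2}q(\ip{v}{X_i})+n\lambda\|v\|^2\Big\}+Ck_0,\label{eq:E1}\\
\sum_iq(\bar Y_i\ip{v}{X_i})&\le3n\rho(v)+Ck_0,\label{eq:E2}\\
\Big|\sum_iT(\xi_i\ip{v}{X_i})\Big|&\le2n\rho(v)+Ck_0.\label{eq:E3}
\end{align}
Each inequality follows from Proposition~\ref{prop:uniform}.
\begin{itemize}
\item For \eqref{eq:E1}, take $\eta=\one\{|Y|\le2\}$, $\phi(u)=u^2/2$ and $\varepsilon=1/8$, and use $\Pr(|Y|\le2\mid X)\ge3/4$.
\item For \eqref{eq:E2}, take $\eta=\bar Y/\sqrt2$, $\phi(u)=u^2/2$ and $\varepsilon=1/4$. Evaluate at $\sqrt2v$, and use \eqref{eq:jensen} and $\rho(\sqrt2v)\le2\rho(v)$.
\item For \eqref{eq:E3}, take $\eta=\xi$, $\phi(u)=u$ and $\varepsilon=1/2$. Since $\E[\xi\mid X]=0$ and $|T(z)-z|\le z^2$, we have $|PT(\xi\ip{v}{X})|\le Pq(\ip{v}{X})\le\rho(v)$.
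\end{itemize}
The rest of the proof is deterministic on this event, with $C_0$ sufficiently large.

\emph{Part (i).} Since $q(z)\le w_iz^2+(1-w_i)$,
\begin{equation}\label{eq:qG}
\sum_iq(\ip{v}{X_i})+n\lambda\|v\|^2\le G_w(v)+\df(w).
\end{equation}
Combine this with \eqref{eq:E1}.

\emph{Part (ii).} Let $M\ne0$ be a positive semidefinite operator on the span of the $X_i$. (If that span is zero, there is nothing to prove.) Put
\[
a_i:=\ip{X_i}{MX_i},\qquad b_i:=\bar Y_i^2a_i,\qquad A(M):=\sum_{i:|Y_i|\le2}\min\{a_i,1\}+n\lambda\tr M .
\]
For a standard normal $g$ and $a\ge0$,
\[
\tfrac12\min\{a,1\}\le\E\min\{ag^2,1\}\le\min\{a,1\},
\]
because $\E\min\{g^2,1\}=1-\sqrt{2/(\pi e)}>1/2$. Insert \eqref{eq:E1} into \eqref{eq:E2} and integrate over $v\sim N(0,M)$. With $s_1:=s/14$, this gives
\begin{equation}\label{eq:avg}
\sum_i\min\{b_i,1\}\le12A(M)+Ck_0\le12A(M)+s_1 .
\end{equation}
We claim that some $w$ with $\df(w)\le s$ satisfies
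\begin{equation}\label{eq:dual}
\sum_iw_i^2\tY_i^2a_i-104\Big(\sum_iw_ia_i+n\lambda\tr M\Big)\le0 .
\end{equation}
This inequality is homogeneous in $M$, so we may rescale $M$.

Suppose first that $A(cM)<s_1$ for all $c>0$. Letting $c\to\infty$ in \eqref{eq:avg} shows that at most $13s_1$ of the $a_i$ are positive. Then $w_i:=\one\{a_i=0\}$ works.

Otherwise, by continuity, we may assume that $A(M)=s_1$. Set $w_i:=0$ if $\tY_i\ne Y_i$, and $w_i:=\min\{1,1/b_i\}$ otherwise. By \eqref{eq:avg} and $n_0\le s_1/2$,
\[
\df(w)\le13s_1+n_0\le s,\qquad\sum_iw_i^2\tY_i^2a_i\le\sum_i\min\{b_i,1\}\le13s_1 .
\]
An unaltered index with $|Y_i|\le2$ has $w_ia_i=\min\{a_i,\bar Y_i^{-2}\}\ge\min\{a_i,1\}/4$. Hence
\[
\sum_iw_ia_i+n\lambda\tr M\ge(s_1-n_0)/4\ge s_1/8,
\]
and \eqref{eq:dual} follows.

The left side of \eqref{eq:dual} is continuous, convex in $w$ and linear in $M$. The sets $\{w:\df(w)\le s\}$ and $\{M\succeq0:\tr M=1\}$ are compact and convex. By the minimax theorem, one $w$ satisfies \eqref{eq:dual} for all $M$. Taking $M$ of rank one gives $\kappa(w)\le104$.

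\emph{Part (iii).} If $G_w(v)=0$, every term of the sum vanishes. Otherwise, rescale $v$ so that $G_w(v)=s$. Then $n\rho(v)\le5s$ by part (i). Define
\[
J:=\{i:\tY_i\ne Y_i\}\cup\{i:\bar Y_i|\ip{v}{X_i}|>1/2\}.
\]
By \eqref{eq:E2}, $|J|\le Cs$. By the Cauchy--Schwarz inequality and \eqref{eq:kappa},
\[
\Big|\sum_{i\in J}w_i\{\tY_i-f(X_i)\}\ip{v}{X_i}\Big|^2\le|J|\sum_iw_i^2(2\tY_i^2+2)\ip{v}{X_i}^2\le418\,|J|\,s .
\]
For $i\notin J$ we have $|\xi_i\ip{v}{X_i}|\le2\bar Y_i|\ip{v}{X_i}|\le1$, so the $i$th term equals $w_iT(\xi_i\ip{v}{X_i})$. The sum of these terms differs from $\sum_{i\le n}T(\xi_i\ip{v}{X_i})$ by at most $|J|+s$. By \eqref{eq:E3}, the whole sum is at most $Cs$ in absolute value.
\end{proof}

The next lemma is used for both theorems.

\begin{lemma}[Basic inequality]\label{lem:basic}
Let $w$ satisfy the conclusion of Proposition~\ref{prop:weights}(iii). For $\beta\in\HH$, put $v:=\hat\beta-\beta$, $b:=\ip{\beta}{\cdot}$ and $\hat b:=\ip{\hat\beta}{\cdot}$. Then
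\[
\sum_iw_i\big\{(\hat b-f)^2-(b-f)^2\big\}(X_i)+\tfrac12G_w(v)\le Cm^2s+n\lambda\|\beta\|^2 .
\]
\end{lemma}

\begin{proof}
The criterion $\mathcal L$ is quadratic with quadratic part $G_w$, so $\mathcal L(\hat\beta)-\mathcal L(\beta)=-G_w(v)$. Expanding around $f$ gives
\[
\sum_iw_i\big\{(\hat b-f)^2-(b-f)^2\big\}(X_i)+G_w(v)=2\sum_iw_i\{\tY_i-f(X_i)\}\ip{v}{X_i}+n\lambda(\|\beta\|^2-\|\hat\beta\|^2).
\]
The first term on the right is at most $Cm\sqrt{sG_w(v)}\le G_w(v)/2+C^2m^2s/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Take $m=1$ and $s:=C_0(D+t+n_0)+1$. On the event of Proposition~\ref{prop:weights}, part (ii) shows that the weights of Definition~\ref{def:est}(i) have $\df(w)\le s$. Thus Lemma~\ref{lem:basic} applies. For $v\in\HH$, define
\[
\psi_v(x):=\Big[\big\{T_B(b(x)+\ip{v}{x})-f(x)\big\}^2-\{b(x)-f(x)\}^2\Big]\one\{|b(x)|\le B\}.
\]
Since $B\ge3$, we have $|\psi_v|\le(B+1)^2\le2B^2$. If $|b|\le B$, then $T_B(b+z)=T_B(b+T_{2B}z)$. Hence
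\[
\psi_v(x)=8B^2\phi\big(T\ip{v/(2B)}{x},x\big)
\]
for a function $\phi$ that vanishes at zero and has Lipschitz constant at most $(B+1)/(2B)\le1$. Apply Proposition~\ref{prop:uniform} with $\eta=1$ and $\varepsilon=1/8$, and then Proposition~\ref{prop:weights}(i). For all $v$,
\begin{equation}\label{eq:transfer}
nP\psi_v\le\sum_i\psi_v(X_i)+B^2n\rho\big(v/(2B)\big)+CB^2s\le\sum_iw_i\psi_v(X_i)+\tfrac12G_w(v)+CB^2s .
\end{equation}

Now take $v=\hat\beta-\beta$. We have the pointwise bounds
\begin{equation}\label{eq:pointwise}
(\hat f_m-f)^2-(b-f)^2\le\psi_v\le(\hat b-f)^2-(b-f)^2+2b^2\one\{|b|>B\}.
\end{equation}
On $\{|b|\le B\}$, both hold because clipping at a level of at least one moves a prediction toward $f$. On $\{|b|>B\}$, both hold because $\psi_v=0$ and $(\hat f_m-f)^2\le4\le(b-f)^2\le2b^2$.

Insert the upper bound of \eqref{eq:pointwise} into \eqref{eq:transfer} and apply Lemma~\ref{lem:basic}, which absorbs $G_w(v)/2$. The lower bound of \eqref{eq:pointwise} then gives \eqref{eq:oracle}.
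\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The class $\mathcal F_B$ is closed and bounded in a finite-dimensional subspace of $L^2$, so the minimum is attained. Apply Theorem~\ref{thm:oracle} to a minimizer, with $\max\{B,3m\}$ in place of $B$. If $f$ is linear, then $f\in\mathcal F_m$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:weak}}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By scaling, take $\nu=1$, so that $|f|\le1$. If $2s\ge n$, then $\hat f^{(s)}=0$ and the bound is immediate. Assume that $2s<n$. Let $C_1:=15C_0$, $t':=t+\log3$ and $s_0:=s/(5C_0)$, so that $s_0\ge D+t'+n_0$.

\emph{Step 1: reduction to two moments.} Put
\[
\tau:=(n/s_0)^{1/\alpha},\qquad m^2:=\tau^{2-\alpha}\ge1,\qquad Y^0:=Y\one\{|Y|\le\tau\},\qquad f^0(X):=\E[Y^0\mid X].
\]
Then $\E[(Y^0)^2\mid X]\le m^2$ and $(f^0-f)^2\le\tau^{2-2\alpha}=m^2s_0/n$.

The number $N$ of indices with $|Y_i|>\tau$ is binomial with mean at most $s_0$. Hence $\E e^N\le e^{2s_0}$, and $N\le2s_0+t'$ with probability at least $1-e^{-t'}$. In that case $\tY_i\ne Y_i^0$ for at most $n_0':=n_0+2s_0+t'$ indices, and
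\[
C_0(D+t'+n_0')\le4C_0s_0\le s-1 .
\]
Apply Proposition~\ref{prop:weights} to $(X,Y^0)$ at level $t'$. By part (ii) with budget $s-1$, the weights of Definition~\ref{def:est}(ii) satisfy $\kappa(w)\le208m^2$. Lemma~\ref{lem:basic}, with regression function $f^0$ and $\beta=\beta_0$, gives for $v:=\hat\beta-\beta_0$
\[
G_w(v)\le2\sum_i(f-f^0)^2(X_i)+Cm^2s+2n\lambda\|\beta_0\|^2\le M^2s,\qquad M^2:=C'm^2+2n\lambda\|\beta_0\|^2/s .
\]
Here $C'\ge1$ is absolute, so $M\ge1$ is deterministic. By \eqref{eq:qG} and Proposition~\ref{prop:weights}(i),
\begin{equation}\label{eq:local}
\sum_iq(\ip{v}{X_i}/M)\le2s,\qquad n\rho(v/M)\le5s .
\end{equation}

\emph{Step 2: the clipping level is not too large.} By \eqref{eq:local}, at most $2s$ indices have $|\ip{v}{X_i}|\ge M$. Therefore $\hat L\le M+1\le2M$, and
\[
\|T_{\hat L}\hat b-T_{\hat L}f\|_{L^2}^2\le P\min\{\ip{v}{X}^2,16M^2\}\le16M^2\rho(v/M)\le80M^2s/n .
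\]

\emph{Step 3: the clipping level is not too small.} Put $h_L:=(T_Lf-f)^2=(|f|-L)_+^2$, which takes values in $[0,1]$ and is nonincreasing in $L$. All but at most $2s$ indices have $|\hat b(X_i)|\le\hat L$. For those indices,
\[
h_{\hat L}(X_i)\le\min\{\ip{v}{X_i}^2,1\}\le M^2q(\ip{v}{X_i}/M).
\]
By \eqref{eq:local}, $\sum_ih_{\hat L}(X_i)\le4M^2s$.

We claim that $nPh_{\hat L}\le16M^2s$. This is clear if $nPh_0\le16M^2s$. Otherwise, by continuity, there is a deterministic $L_*$ with $nPh_{L_*}=16M^2s$. By the Chernoff bound, $\sum_ih_{L_*}(X_i)>8M^2s$ with probability at least $1-e^{-2s}\ge1-e^{-t'}$. Then $\hat L>L_*$, which proves the claim.

Steps 2 and 3 give $\|\hat f^{(s)}-f\|_{L^2}^2\le CM^2s/n$ with probability at least $1-3e^{-t'}=1-e^{-t}$. Finally, $m^2s/n=5C_0(s_0/n)^{2(\alpha-1)/\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $p$ be the largest of $d/(4n)$, $n_0/(2n)$ and $\log\{1/(2\delta)\}/(2n)$. Then $k/(12n)\le p\le1/2$.

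Draw independent uniform signs $\sigma_1,\dots,\sigma_d$, and let $X$ be uniform on $e_1,\dots,e_d$. Given $X=e_j$, let $Y=\sigma_j(\nu/p)^{1/\alpha}$ with probability $p$, and $Y=0$ otherwise. Model \eqref{eq:model} holds with $f(e_j)=\sigma_j\mu$, where $\mu:=\nu^{1/\alpha}p^{1-1/\alpha}$. If at most $n_0$ responses are nonzero, the contamination replaces them by zero. Otherwise it changes nothing.

Let $E$ be the event that at least $d/2$ cells contain no nonzero observed response. For the first two values of $p$, Markov's inequality gives $\Pr(E)\ge1/2\ge2\delta$. For the third, $\Pr(E)\ge(1-p)^n\ge e^{-2np}=2\delta$.

Given the data, the signs of such cells are independent and uniform. On $E$, with conditional probability at least $1/2$, at least half of them satisfy $\sigma_j\hat g(e_j)\le0$, and then $\|\hat g-f\|_{L^2}^2\ge\mu^2/4$. Some fixed choice of signs therefore gives this error with probability at least $\delta$.
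\end{proof}

\section{Proofs of supporting results}\label{sm:proofs2}

\subsection{Proof of Proposition~\ref{prop:entropy}}

Let $\mathcal P\subset\R^p$ be a finite set whose images $u(v)$ lie in $U$ and have pairwise distances greater than $\theta\sqrt k$. Append the rows $z_{n+j}:=\zeta e_j$, $j\le p$, with $\zeta>0$ so small that $\zeta^2\|v\|^2\le1$ on $\mathcal P$. For $v\in\mathcal P$, let $I(v):=\{i\le n:|\ip{v}{z_i}|>1\}$. Then
\begin{equation}\label{eq:Iv}
|I(v)|\le k,\qquad\sum_{i\le n+p,\ i\notin I(v)}\ip{v}{z_i}^2\le k+1\le2k .
\end{equation}

\emph{Step 1: a barrier process with deletions.} A state consists of a set $S\subseteq\{1,\dots,n+p\}$ containing the appended rows, a matrix $A\succeq0$, and a number $\ell$. Put $Q:=\sum_{i\in S}z_iz_i'\succ0$, and let $\mu_1,\dots,\mu_p$ be the ordered eigenvalues of $Q^{-1/2}AQ^{-1/2}$. We maintain the invariant
\begin{equation}\label{eq:inv}
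\min_j\mu_j>\ell,\qquad\Phi:=\sum_j(\mu_j-\ell)^{-1}\le1 .
\end{equation}
It holds for the initial state $S=\{1,\dots,n+p\}$, $A=0$, $\ell=-p$.

Given a state satisfying \eqref{eq:inv}, we have $\mu_j-\ell\ge1$ for all $j$. Define
\[
N:=Q^{-1/2}AQ^{-1/2}-(\ell+\tfrac12)I\succ0,\qquad\Delta:=\tr N^{-1}-\Phi>0,\qquad y_i:=Q^{-1/2}z_i,
\]
and
\[
R_i:=\Delta^{-1}y_i'N^{-2}y_i-y_i'N^{-1}y_i,\qquad i\in S .
\]
These scores satisfy $\sum_{i\in S}R_i\ge1$, by the computation of \cite{BSS}, which we recall. Put $x_j:=\mu_j-\ell$ and $\bar x_j:=x_j-1/2$. Then $2\Delta=\sum_j(x_j\bar x_j)^{-1}$. The Cauchy--Schwarz inequality and $\Phi\le1$ give $4\Delta^2\le\sum_jx_j^{-1}\bar x_j^{-2}$. Therefore
\[
\tr N^{-2}=\sum_j(x_j\bar x_j)^{-1}+\tfrac12\sum_jx_j^{-1}\bar x_j^{-2}\ge2\Delta+2\Delta^2 .
\]
Since $\sum_{i\in S}y_iy_i'=I$, we obtain $\sum_{i\in S}R_i\ge2+2\Delta-(\Phi+\Delta)\ge1$.

Fix $v\in\mathcal P$. At each step, draw $i\in S$ with probability proportional to $\max\{R_i,0\}$, and make one of two moves.
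\begin{itemize}
\item \emph{Delete}, if $i\in I(v)$: remove $i$ from $S$, leaving $A$ and $\ell$ unchanged.
\item \emph{Keep}, if $i\notin I(v)$: add $z_iz_i'/R_i$ to $A$ and $1/2$ to $\ell$, leaving $S$ unchanged.
\end{itemize}
Both moves preserve \eqref{eq:inv}. A deletion decreases $Q$. Since $A\succeq0$, it cannot decrease any ratio $x'Ax/x'Qx$, and so it cannot decrease any $\mu_j$, by the Courant--Fischer theorem. After a keep move, the Sherman--Morrison formula gives the new potential
\[
\tr(N+y_iy_i'/R_i)^{-1}=\tr N^{-1}-\frac{y_i'N^{-2}y_i}{R_i+y_i'N^{-1}y_i}=\tr N^{-1}-\Delta=\Phi .
\]
Stop at the $4p$th keep move. At most $k$ deletions can occur, so there are at most $4p+k\le5k$ steps.

\emph{Step 2: the remaining rows have small norm.} The normalizing constant of each draw is at least one. By \eqref{eq:Iv}, the conditional expected increase of $v'Av$ at each step is therefore at most $2k$. The final matrix thus satisfies $\E[v'Av]\le10k^2$. At the end, $\ell=p$, so $A\succeq pQ$ by \eqref{eq:inv}. By Markov's inequality, with probability at least $1/2$ the final set satisfies
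\begin{equation}\label{eq:success}
\sum_{i\in S}\ip{v}{z_i}^2\le20k^2/p .
\end{equation}

\emph{Step 3: counting.} Generate the draws for all $v\in\mathcal P$ from the same $5k$ independent uniform variables. By averaging, we can fix these variables so that \eqref{eq:success} holds for at least half of $\mathcal P$.

The run now depends on $v$ only through its string of moves. The string is determined by the positions of its $4p$ keep moves, so the number of strings is at most
\[
\binom{4p+k}{4p}\le(4k/p)^{4p}.
\]
The string determines the deleted rows, of which there are at most $k$. On these rows, $u(v)$ equals the sign of $\ip{v}{z_i}$. By (F4), there are at most $(ek/p)^p$ sign patterns.

Consider the vectors $v$ that satisfy \eqref{eq:success} and share a string and a sign pattern. Their images $u(v)$ agree outside $S$, and $T$ is $1$-Lipschitz. Hence the vectors $(\ip{v}{z_i})_{i\in S}$ have pairwise distances greater than $\theta\sqrt k$. They lie in a ball of radius $k\sqrt{20/p}$ in a space of dimension $p$. By comparison of volumes, their number is at most
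\[
\big(1+2\sqrt{20k/p}/\theta\big)^p\le\{10k/(p\theta)\}^p .
\]
Altogether,
\[
|\mathcal P|\le2\,(4k/p)^{4p}(ek/p)^p\{10k/(p\theta)\}^p\le\{5k/(p\theta)\}^{6p}.
\]
Inequality \eqref{eq:width} follows from (F2). \qed

\subsection{Proof of Proposition~\ref{prop:uniform}}

Fix a small $\gamma\in(0,1)$. The constants $C$ below do not depend on $\gamma$, and the constants $C_\gamma$ depend only on $\gamma$. Fix $k>0$, and let $\mathcal V:=\{v:n\rho(v)\le k\}$.

\emph{Step 1: splitting the space.} In case (i) of Assumption~\ref{ass:design}, let $V:=\HH$. In case (ii), let $V$ be spanned by the eigenvectors of $\Sigma$ with eigenvalues above $\gamma\lambda$. Then $p:=\dim V\le2D/\gamma$, and the remaining eigenvalues sum to at most $2\lambda D$.

Write $v=v_1+v_2$ with $v_1\in V$ and $v_2\perp V$, and put
\[
a_v:=\eta\ip{v_1}{X},\qquad c_v:=\eta\ip{v_2}{X},\qquad\bar a_v:=T(a_v/2).
\]
In case (i), $c_v=0$. In case (ii), $\|v_2\|^2\le k/(n\lambda)$ on $\mathcal V$. In both cases, the Cauchy--Schwarz inequality gives
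\begin{equation}\label{eq:tail}
nPc_v^2\le\gamma k\quad\text{on }\mathcal V,\qquad W(c)\le\sqrt{2kD}\le\gamma k+D/\gamma .
\end{equation}
Moreover, $\bar a_v^2\le q(a_v)\le2q(a_v+c_v)+2q(c_v)$. With \eqref{eq:jensen}, this gives $nP\bar a_v^2\le4k$ on $\mathcal V$.

\emph{Step 2: the finite-dimensional part.} If $p=0$, then $W(\bar a)=0$. Otherwise, put $\hat k:=\sup_{\mathcal V}nP_n\bar a_v^2$. Apply \eqref{eq:width} conditionally on the data. The points $z_i$ are the projections of $\eta_iX_i/2$ onto $V$, and the integer is $\max\{\lceil\hat k\rceil,p\}\le\hat k+p$. Since $C\sqrt{x\log(ex)}\le\gamma x+C_\gamma$ for $x\ge1$, we obtain
\[
W(\bar a)\le\gamma\,\E\hat k+C_\gamma D .
\]
By (F1), $\E\hat k\le4k+CW(\bar a)$. The quantity $W(\bar a)$ is finite. Hence, for $\gamma$ below an absolute constant,
\begin{equation}\label{eq:head}
W(\bar a)\le8\gamma k+C_\gamma D .
\end{equation}

\emph{Step 3: the expected supremum.} Put
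\[
h_v:=\phi\big(T(a_v+c_v),X\big),\qquad\tilde h_v:=\phi\big(T(2\bar a_v+T(c_v)),X\big).
\]
These functions agree when $|c_v|\le1$, so $|h_v-\tilde h_v|\le2q(c_v)$. Thus $Z_k:=\sup_{\mathcal V}n|(P_n-P)h_v|$ satisfies
\[
Z_k\le\sup_{\mathcal V}n|(P_n-P)\tilde h_v|+2\sup_{\mathcal V}n|(P_n-P)q(c_v)|+4\sup_{\mathcal V}nPq(c_v).
\]
Both $\tilde h_v$ and $q(c_v)$ are $2$-Lipschitz in each of $\bar a_v$ and $c_v$. By (F1), \eqref{eq:tail} and \eqref{eq:head},
\[
\E Z_k\le C\gamma k+C_\gamma D .
\]

\emph{Step 4: concentration and peeling.} We have $|h_v|\le1$, and $nPh_v^2\le k$ on $\mathcal V$ by \eqref{eq:jensen}. By (F3), with probability at least $1-e^{-u}$,
\[
Z_k\le C\gamma k+C_\gamma(D+u).
\]
Apply this with $k_j:=2^j(D+t)$ and $u_j:=t+j$ for $j\ge1$. The failure probabilities sum to at most $e^{-t}$. Since $C_\gamma j\le\gamma2^j+C_\gamma'$, on the remaining event
\[
Z_{k_j}\le C\gamma k_j+C_\gamma(D+t)\qquad\text{for all }j\ge1 .
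\]
For a given $v$, take the least $j\ge1$ with $n\rho(v)\le k_j$. Then $k_j\le2n\rho(v)+2(D+t)$. Choosing $\gamma$ to be a small enough multiple of $\varepsilon$ completes the proof. \qed

\end{document}
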